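\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\I}{{\rm i}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BL}{{\mathbb L}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\Id}{{\mathbf 1}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\sn}{{\mathsf s}}
\newcommand{\cw}{{\mathsf c}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\He}{{\rm He}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Discrete Tacnode Processes and Interacting Dominos\\ on Skew-Aztec Rectangles}
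\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler, Chhita, Johansson and van Moerbeke found the tacnode GUE-minor process in
random domino tilings of two Aztec diamonds with a finite overlap. We prove that
this limit does not depend on the determinantal structure of the model. It persists
when the dominos interact so as to form a six-vertex model with any anisotropy
$\Delta<1$, ordinary tilings being the case $\Delta=0$. The theorem covers all
skew-Aztec rectangles with a strip of finite width $\rho$ carrying a finite number
$r$ of particles, and the limit is then the discrete tacnode process. Already for
$\Delta=0$ this gives the limiting correlations that Adler, Johansson and van
Moerbeke conjectured in the cases they left open. The convergence holds in total
variation and for all correlation functions. The main step is a local limit theorem
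for the first rows of the six-vertex model with domain wall boundary conditions.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A random domino tiling of a large Aztec diamond is frozen outside an inscribed
ellipse \cite{EKLP,JPS}. Near a point where the ellipse touches the boundary, the
tiling is described by interlacing particles, which converge to the eigenvalues of
the minors of a GUE matrix \cite{JN}; see \cite{OR,AG} for lozenge tilings.

The double Aztec diamond, made of two overlapping diamonds, was introduced in
\cite{AJvM14}. The main theorem of \cite{ACJvM} treats an overlap which stays finite
as the diamonds grow. Two GUE-minor processes then collide, and the limit is the
\emph{tacnode GUE-minor process}. It was identified in \cite{AvM15} with two GUE
matrices conditioned on inequalities between the spectra of their minors. It is the
case $\rho=r$ of the \emph{discrete tacnode process}, found in lozenge tilings of
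hexagons with cuts \cite{AJvM18}. In \cite{AJvM22} the theorem of \cite{ACJvM} was
extended to one family of \emph{skew-Aztec rectangles}, in which $\rho\ge r$, and
the same limit was conjectured for the other tilable rectangles. A survey is
\cite{AvM23}. All these proofs start from an exact correlation kernel for the finite
model.

Domino tilings are the free fermion point $\Delta=0$ of the six-vertex model, and no
such kernel is available for $\Delta\neq0$. The single Aztec diamond becomes the
square with domain wall boundary conditions. There the GUE-minor process was obtained
as a weak limit by Gorin \cite{Go} for alternating sign matrices, and by Gorin and
Liechty \cite{GL} for all fixed weights with $\Delta<1$. Recently Liao and Zhang
\cite{LZ} obtained the Airy line ensemble along the arctic curve in a large part of
this range. We know of no earlier proof of a tacnode limit away from the free fermion
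point.

Here we prove the discrete tacnode limit for every $\Delta<1$ and for all $r$ and
$\rho$. We cut the rectangle into a bounded number of lines around the strip and two
pieces of domain wall squares. Weak convergence in the two squares is not enough to
glue the pieces together. For instance, when $\rho=0$ one conditions two independent
squares to have exactly the same particles on one line. Moreover the weights depend
on the size. We therefore prove a local form of the theorem of \cite{GL}, with an
integrable pointwise bound and with varying weights. The proof does not use the
asymptotic results of \cite{GL}.

The main theorem is stated in Section \ref{s:main}. Section \ref{s:law} states the
local limit theorem and its two ingredients. Section \ref{s:kernel} deals with the
limiting process and Section \ref{s:inter} with the interlacing. The limits are taken
in Section \ref{s:limit}, and the two ingredients are proved in Sections
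\ref{s:first} and \ref{s:sum}.

\subsection{Interacting dominos on skew-Aztec rectangles}

We use the coordinates $(\xi,\eta)$ of \cite{ACJvM,AJvM22}. A domino joins a black
and a white square whose centres differ by $\pm(1,1)$ (a horizontal domino) or by
$\pm(1,-1)$ (a vertical one). For $n,M\ge1$ and $m\ge0$, the skew-Aztec rectangle
consists of
\[
\begin{array}{llll}
\text{black squares }(2s,2x-1):&0\le s<m+M,&1\le x\le n,&\text{and }x=0\text{ if }s\ge M,\\
\text{white squares }(2s-1,2j):&1\le s\le m+M,&0\le j<n,&\text{and }j=n\text{ if }s\le m.
\end{array}
\]
Set
\begin{equation}\label{geom}
\rho=|m-M+1|,\qquad r=n-\min(m,M-1),\qquad
\iota=\begin{cases}+1,&m\ge M-1,\\-1,&m<M-1.\end{cases}
\end{equation}
The rectangle is tilable if and only if $r\ge0$ \cite[Theorem 2.1]{AJvM22}. The
double Aztec diamond with overlap $\rho$ is the case $m=n$, $M=n-\rho+1$, for which
$r=\rho$ and $\iota=1$.

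A \emph{block} is a $2\times2$ square whose centre has two odd coordinates. Given
$a>0$ and $\Delta<1$, let $\cw^2=1+a^2-2\Delta a>0$ and
\begin{equation}\label{prob}
\BP(T)\ \propto\ a^{\#\{\text{vertical dominos of }T\}}
\Bigl(\frac{\cw^2}{1+a^2}\Bigr)^{\#\{\text{blocks filled by two dominos of }T\}} .
\end{equation}
For $\Delta=0$ this is the measure of \cite{ACJvM,AJvM22}. At $a=1$ the weight of a
filled block is $1-\Delta$, so $\Delta<1$ is the whole range of positive weights.

\subsection{The $\BL$-process and the six-vertex model}

As in \cite{ACJvM}, a black square carries an \emph{$\BL$-particle} if the other half
of its domino has a larger $\xi$-coordinate. Let $X^s$ be the set of those $x$ for
which $(2s,2x-1)$ carries a particle, and put $X^{m+M}=\{0,\dots,n\}$. We identify
finite sets with increasing vectors.

In the six-vertex model some edges of a square grid are occupied, in such a way that
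at each vertex the number of occupied edges among the left and lower ones equals the
number among the right and upper ones. A vertex is \emph{empty} or \emph{full}
(weight $1$), \emph{horizontal} or \emph{vertical} (weight $a$), or one of two
\emph{corners} (weight $\cw$). Once its two end edges are prescribed, a row of
vertices is determined by the sets $X,X'$ of occupied edges below and above it. Put
\begin{equation}\label{w}
w(X,X')=(1/\cw^{2})^{\#\{\text{full vertices}\}}\,
(a^2/\cw^{2})^{\#\{\text{vertical vertices}\}},
\end{equation}
and $w(X,X')=0$ if there is no such row.

Write $x\preceq x'$ if $x_1\le x_1'\le x_2\le x_2'\le\cdots$. If $x$ is shorter than
$x'$ by one entry we first put $-\infty$ in front of $x$, and if $x'$ is shorter by
one entry we append $+\infty$ to $x'$.

\begin{proposition}\label{p:inter}
The sets $X^s$ are the occupied vertical edges of the six-vertex model with rows
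$s=1,\dots,m+M$ and the following boundary conditions: $X^0=\{1,\dots,n\}$,
$X^{m+M}=\{0,\dots,n\}$, the left end of row $s$ is occupied if and only if
$s\ge M$, and the right end if and only if $s\le m$. Their law is proportional to
$\prod_sw(X^{s-1},X^s)$.

Relabel the lines by $\tau=\iota(m-s)$ and write $x^\tau=X^s$. Then
$x^\tau\preceq x^{\tau+1}$, and line $\tau$ carries
$n_\tau=r+\max(0,-\tau,\tau-\rho)$ particles. The factor $w$ between two lines is
positive exactly when $x^\tau\preceq x^{\tau+1}$, and it equals $1$ if in addition
the two lines have no position in common.
\end{proposition}

We shall also allow a \emph{shift} $h\in\BZ$. This means that the last line is
$X^{m+M}=\{h,\dots,h+n\}$, and that the columns run over an interval containing $X^0$
and $X^{m+M}$. The product formula and the interlacing are unchanged. The rectangles
have $h=0$.

\subsection{The discrete tacnode kernel and the main Theorem}\label{s:main}

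Let $V(u)=\prod_{i<j}(u_j-u_i)$, let $\varphi$ be the standard Gaussian density, and
put $\Psi_k(u)=V(u)\prod_{i=1}^k\varphi(u_i)$. Fix $K\ge1$ and let $k=r+K$. The lines
$-K\le\tau\le\rho+K$ form the \emph{window}; let $d$ be the number of particles in it.
On increasing vectors $y^\tau\in\BR^{n_\tau}$ define the probability density
\begin{equation}\label{dens}
\fp_\beta(y)=\text{const}\cdot\Psi_k(y^{-K}-\beta)\,\Psi_k(y^{\rho+K}+\beta)
\prod_{\tau=-K}^{\rho+K-1}\Id_{y^\tau\preceq y^{\tau+1}} .
\end{equation}

We recall the kernel of \cite{AJvM22}. Let $\Gamma_0$ be a small circle about $0$ and
$L$ an upward vertical line to its right. On $L$ put
$d\mu(w)=w^{-\rho}e^{w^2-2\beta w}dw/2\pi\I$, and let
\[
D_j[F]=\det\Bigl[\int_Lw^{p+q}F(w)\,d\mu(w)\Bigr]_{p,q=0}^{j-1}
=\frac1{j!}\int_{L^j}V(w)^2\prod_{i=1}^jF(w_i)\,d\mu(w_i),
\]
with $D_0=1$ and $D_{-1}=0$. Set $\Theta=D_r[1]$ and
\begin{gather*}
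\Theta_r(u,v)=D_r\Bigl[\frac{w-v}{w-u}\Bigr],\qquad
\Theta^\pm_{r\mp1}(u,v)=D_{r\mp1}\bigl[((w-u)(w-v))^{\pm1}\bigr],\\
e_i(u)=u^{\rho-\tau_i}e^{-u^2/2+(\beta+y_i)u},\qquad
f_i(u)=u^{\tau_i}e^{-u^2/2+(\beta-y_i)u}.
\end{gather*}
With $\BH^j(y)=\Id_{j\ge1}\Id_{y\ge0}\,y^{j-1}/(j-1)!$, the discrete tacnode kernel is
\begin{equation}\label{dtac}
\begin{aligned}
\BL^{\rm dTac}_{r,\rho,\beta}&(\tau_1,y_1;\tau_2,y_2)=-\BH^{\tau_1-\tau_2}(y_1-y_2)
+\oint_{\Gamma_0}\!\frac{du}{2\pi\I}\int_L\frac{dv}{2\pi\I}
\Bigl(\frac{e_1(u)}{e_2(v)}+\frac{f_2(u)}{f_1(v)}\Bigr)\frac{\Theta_r(u,v)}{(v-u)\Theta}\\
&+\int_L\frac{du}{2\pi\I}\int_L\frac{dv}{2\pi\I}\,
\frac{\Theta^+_{r-1}(u,v)}{f_1(u)e_2(v)\,\Theta}
-\oint_{\Gamma_0}\!\frac{du}{2\pi\I}\oint_{\Gamma_0}\!\frac{dv}{2\pi\I}\,
e_1(u)f_2(v)\frac{\Theta^-_{r+1}(u,v)}{\Theta}.
\end{aligned}
\end{equation}

The interaction will enter only through a centring constant and a variance. Let
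$\omega=\pi/2\gamma$, where $\gamma>0$ and the functions $\sn,\vartheta$ are given by
\[
\begin{array}{l|l|l|l}
&\gamma&\sn(z)&\vartheta(z)\\ \hline
|\Delta|<1&\Delta=-\cos2\gamma,\ \gamma<\pi/2&\sin z&\sin\omega z\\
\Delta=-1&\gamma=1&z&\sin\omega z\\
\Delta<-1&\Delta=-\cosh2\gamma&\sinh z&\theta_1(\omega z).
\end{array}
\]
The Jacobi theta functions have nome $e^{-\pi\omega}$, so that the zeros of
$\theta_1(\omega z)$ are $2\gamma\BZ+\I\pi\BZ$. Put
\[
A(t)=\sn(\gamma-t),\quad B(t)=\sn(\gamma+t),\quad
\phi=\frac{\sn(2\gamma)}{AB}=\Bigl(\log\frac BA\Bigr)',\quad
g(z)=\log\frac{\vartheta(z)}{\sn(z)} .
\]
Each $a>0$ equals $B(t)/A(t)$ for exactly one $t\in(-\gamma,\gamma)$, and then
$\cw=\sn(2\gamma)/A(t)$. Define
\begin{equation}\label{const}
\fm(a)=-\frac{g'(\gamma+t)}{\phi(t)},\qquad
\sigma(a)^2=\frac{g''(0)-\fm\,g''(\gamma-t)-(1-\fm)\,g''(\gamma+t)}{\phi(t)^2}.
\end{equation}
We show in Section \ref{s:first} that $\sigma^2>0$.

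\begin{theorem}\label{t:main}
Fix $\Delta<1$, and let $n\to\infty$ with $r,\rho\ge0$ and $\iota$ in \eqref{geom}
fixed. Let $a=a_n$ have a limit in $(0,\infty)$, put $\ell=\sigma(a_n)\sqrt n$, and
suppose that the shift $h=h_n$ satisfies
\begin{equation}\label{beta}
\frac{h_n+(2\fm(a_n)-1)n}{2\ell}\longrightarrow\beta\in\BR .
\end{equation}
Rescale positions by $y(x)=(x-(n+h_n)/2)/\ell$.

{\rm(i)} For every $K\ge1$, the particles in the window converge in total variation:
\[
\sum_{\mathbf x\in\BZ^d}\Bigl|\BP\bigl((x^\tau)_{-K\le\tau\le\rho+K}=\mathbf x\bigr)
-\ell^{-d}\,\fp_{\iota\beta}(y(\mathbf x))\Bigr|\longrightarrow0 .
\]

{\rm(ii)} Fix $\tau_1,\dots,\tau_p\in\BZ$, and let $x_j=x_j(n)$ be integers such that
the $y(x_j)$ tend to distinct real numbers $y_j$. Then
\[
\ell^{\,p}\,\BP\bigl(x_j\in x^{\tau_j}\text{ for }1\le j\le p\bigr)\longrightarrow
\det\Bigl[\BL^{\rm dTac}_{r,\rho,\iota\beta}(\tau_i,y_i;\tau_j,y_j)\Bigr]_{i,j=1}^p .
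\]
\end{theorem}

Since $\vartheta'(\gamma)=0$, we have $\fm(1)=1/2$. This gives the statement for
rectangles.

\begin{corollary}\label{c:main}
Let $\Delta<1$ and $a=1+\alpha/\sqrt n$ with $\alpha\in\BR$. For the tilings
\eqref{prob} of skew-Aztec rectangles with any fixed $r,\rho\ge0$ and $\iota$, the
conclusions of Theorem \ref{t:main} hold with $\beta=\alpha\,\fm'(1)/\sigma(1)$.
\end{corollary}

For $|\Delta|<1$ the constants are
\[
\sigma(1)^2=\frac{\tan^2\gamma}4\Bigl(\frac{2\omega^2+1}3-\frac1{\sin^2\gamma}\Bigr),
\qquad
\fm'(1)=\frac{\tan^2\gamma}4\Bigl(\omega^2-\frac1{\sin^2\gamma}\Bigr).
\]
At $\Delta=1/2$, the value for alternating sign matrices, they are $3/8$ and $11/16$.

At $\Delta=0$ we get $\sigma(1)=1/2$ and $\beta=\alpha$, which is the scaling of
\cite{AJvM22}. The case $\iota=1$, $\rho=r$ is then the limit in
\cite[Theorem 1.4]{ACJvM}, whose variables $y$ and $\beta$ are our $y/\sqrt2$ and
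$-\beta/\sqrt2$. The case $\iota=1$, $\rho\ge r\ge1$ is the limit in
\cite[Theorem 2.2]{AJvM22}. The remaining cases, $\rho<r$ and $m\le M-1$, are those
conjectured after that theorem; with our labelling of the lines, $\beta$ changes sign
when $m<M-1$. The conjecture is phrased there as convergence of a conjugated kernel.
We prove convergence of the determinants of that kernel, and make no claim about a
particular conjugation. For $\Delta\ne0$ the corollary is new also for the double
Aztec diamond. Finally, Theorem \ref{t:main} shows that the restriction $a\to1$
disappears once a shift is allowed.

Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\section{The law of the $\BL$-process, via domain wall squares}\label{s:law}

\subsection{The local limit theorem}

In the $N\times N$ domain wall square, the left and upper boundary edges are occupied
and the others are empty. Let $\lambda^k$ be the set of occupied edges above row $k$.
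It lies in $W_k=\{x\in\BZ^k:x_1<\dots<x_k\}$, and $\lambda^N=(1,\dots,N)$. As in
Proposition \ref{p:inter}, the law of $(\lambda^k)$ is proportional to
$\prod_kw(\lambda^{k-1},\lambda^k)$, where now
\[
w(x,x')=\Id_{x\preceq x'}\,(1/\cw^2)^{\#\{i:\,x_i=x'_i\}}
(a^2/\cw^2)^{\#\{i:\,x_i=x'_{i+1}\}} .
\]
For $x\in W_k$ let $Z(x)$ be the sum of $\prod_{j=2}^kw(x^{j-1},x^j)$ over all
$x^j\in W_j$ with $x^k=x$. Define
\[
\Phi_{N,k}(x)=\BP(\lambda^k=x)/Z(x).
\]
Thus $\Phi_{N,k}(x)$ is the total weight of the rows above $x$, divided by
$Z(1,\dots,N)$. In particular
\begin{equation}\label{harm}
\Phi_{N,k}(x)=\sum_{x'\in W_{k+1}}w(x,x')\,\Phi_{N,k+1}(x').
\end{equation}

Return to the model of Theorem \ref{t:main}. Let $x^A$ and $x^B$ be the extreme lines
of the window, with the smaller and the larger value of $s$ respectively. Each has
$k=r+K$ particles. The rows above $x^B$ are the upper rows of a domain wall square of
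size $n+1$. The rows below $x^A$ become, after a half turn, the upper rows of a square
of size $n$, and a half turn preserves \eqref{w}. Summing over the lines outside the
window gives
\begin{equation}\label{glue}
\BP(\mathbf x)\ \propto\ \Phi_{n,k}(n+1-x^A)\;\Phi_{n+1,k}(x^B-h+1)
\prod_{\text{rows in the window}}w ,
\end{equation}
where $n+1-x^A$ is listed in increasing order. So the main theorem will follow from the
next one.

\begin{theorem}\label{t:local}
Fix $\Delta<1$ and $k\ge1$, and let $a=a_N$ have a limit in $(0,\infty)$. Put
$\ell=\sigma(a_N)\sqrt N$, $u(x)=(x-\fm(a_N)N)/\ell$ and
$\tilde\Phi_{N,k}=\ell^{k(k+1)/2}\Phi_{N,k}$. Then for all large $N$
\begin{equation}\label{bound}
\tilde\Phi_{N,k}(x)\le Ce^{-c|u(x)|}\qquad(x\in W_k),
\end{equation}
and
\begin{equation}\label{llt}
\lim_{N\to\infty}\ \sup_{x\in W_k}\bigl|\tilde\Phi_{N,k}(x)-\Psi_k(u(x))\bigr|=0 .
\end{equation}
\end{theorem}

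\subsection{The first row and a summation formula}

The first ingredient concerns the single particle $\lambda^1$.

\begin{proposition}\label{p:first}
Let $\Delta<1$. Then $\sigma^2>0$, and the following hold uniformly for $a$ in a
compact subset of $(0,\infty)$.

{\rm(i)} For each real $s$,
$\BE\,e^{s(\lambda^1-\fm N)/\sqrt N}\to e^{\sigma^2s^2/2}$ as $N\to\infty$.

{\rm(ii)} There is $\delta>0$ such that, for all large $N$ and real $|s|\le1$,
$|\theta|\le\delta$,
\[
\bigl|\BE\,e^{(s/\sqrt N+\I\theta)(\lambda^1-\fm N)}\bigr|\le Ce^{-cN\theta^2}.
\]
\end{proposition}

The second ingredient expresses $k$ rows through first rows. Let
$H_N(z)=\BE z^{\lambda^1-1}$ in the square of size $N$. Define finitely supported
functions $d_1,\dots,d_k$ on $\BZ$ by
\[
\sum_xd_j(x)z^{x-1}=z^{k-j}(z-1)^{j-1}H_{N-k+j}(z).
\]
Let $E_i$ be the shift $x_i\mapsto x_i+1$, acting on functions on $\BZ^k$, and put
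\[
\cS=\prod_{i<j}\frac{1+a^2E_iE_j-2\Delta aE_i}{\cw^2}=\sum_\nu S_\nu E^\nu,
\qquad \bar V(x)=\prod_{i<j}\frac{x_j-x_i}{j-i}.
\]
The sum over $\nu$ is finite, and $\sum_\nu S_\nu=1$.

\begin{proposition}\label{p:sum}
We have $Z=\cS\bar V$ on $W_k$. For $N>k$ and every antisymmetric function $f$ on
$\BZ^k$,
\begin{equation}\label{sum}
\sum_{x\in W_k}\Phi_{N,k}(x)\,\cS f(x)=\sum_{x\in\BZ^k}f(x)\prod_{j=1}^kd_j(x_j).
\end{equation}
\end{proposition}

The first identity is a weighted form of Fischer's operator formula \cite{Fi}. The
second is a restatement of formulas of Colomo and Pronko \cite{CP08,CP11}.

Both propositions use the Izergin--Korepin determinant \cite{ICK}, which we state
with all column parameters equal. Give row $i$ the weights
$A(t_i),B(t_i),\sn(2\gamma)$ in place of $1,a,\cw$. Then the partition function of
the square is a constant multiple of
\[
\frac{\prod_i(A(t_i)B(t_i))^N}{\prod_{i<j}\sn(t_j-t_i)}
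\det[\phi^{(j-1)}(t_i)]_{i,j=1}^N .
\]
We use a different normalisation. Put $a_i=B(t_i)/A(t_i)$. In row $i$ give weight $1$
to empty and full vertices and to the left--upper corner, weight $a_i$ to horizontal
and vertical vertices, and weight $1+a_i^2-2\Delta a_i$ to the lower--right corner.
Each row has one more corner of the first kind than of the second, so this divides the
weight of row $i$ by $A(t_i)^{N-1}\sn(2\gamma)$. The partition function becomes
\begin{equation}\label{IK}
\mathcal Z_N(t_1,\dots,t_N)=\text{const}\cdot
\frac{\prod_iA(t_i)B(t_i)^N}{\prod_{i<j}\sn(t_j-t_i)}\det[\phi^{(j-1)}(t_i)]_{i,j=1}^N .
\end{equation}
As in \cite{ZJ}, $\phi(t)=\int e^{tx}\,d\varpi(x)$ for $|\Re t|<\gamma$, where
\begin{equation}\label{laplace}
d\varpi(x)=\frac{\sinh((\pi/2-\gamma)x)}{\sinh(\pi x/2)}\,dx,\qquad
e^{-\gamma|x|}dx,\qquad 2\sum_{j\in2\BZ}e^{-\gamma|j|}\delta_j
\end{equation}
for $|\Delta|<1$, $\Delta=-1$ and $\Delta<-1$ respectively.

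\section{The discrete tacnode kernel and its density}\label{s:kernel}

Densities for the discrete tacnode process were derived from the kernel in
\cite{AvM15} for $\rho=r$, and in \cite{AvM18} for certain ranges of lines; see also
\cite{AvM23}. We need the whole window for all $r$ and $\rho$, so we give a proof,
which goes from the density to the kernel.

\begin{proposition}\label{p:kernel}
The point process with density $\fp_\beta$ is determinantal with kernel
$\BL^{\rm dTac}_{r,\rho,\beta}$.
\end{proposition}

\begin{proof}
We use the Eynard--Mehta theorem \cite{BR}. Consider a probability measure on a fixed
number of particles per line, proportional to
\[
\det[F_i(y_j^{\rm first})]\prod_\tau\det[T_\tau(y^\tau_i,y^{\tau+1}_j)]\,
\det[F^*_i(y_j^{\rm last})].
\]
Propagate the $F_i$ forwards and the $F_i^*$ backwards by the kernels $T_\tau$, and
let $G_{ij}=\langle F_i,F_j^*\rangle$, computed on any line. The theorem says that the
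process is determinantal, with kernel
\[
-\Id_{\tau_1>\tau_2}(T_{\tau_2}\cdots T_{\tau_1-1})(y_2,y_1)
+\sum_{i,j}F_i(\tau_1,y_1)(G^{-1})_{ji}F_j^*(\tau_2,y_2).
\]
The sum does not depend on the bases chosen in the spans of the $F_i$ and the $F_j^*$.

First restrict all particles to $[-R,R]$, and take $T_\tau(y,y')=\Id_{y\le y'}$. For
$0\le l<K$ add an entrance atom to the lines $\tau\le\rho+l$. A particle stays at this
atom and then jumps with weight $1$ to any point of line $\rho+l+1$. Add also an exit
atom to the lines $\tau\ge-l$. It is reached with weight $1$ from any point of line
$-l-1$ and is never left. Every line now has $r+2K$ particles. Up to a constant sign,
each transition determinant is almost everywhere $\Id_{y^\tau\preceq y^{\tau+1}}$. So
the restriction of \eqref{dens} has the required form.

For $-K\le i,j<r$ and $l\ge0$ define
\begin{align*}
\cA_i(\tau_1,y_1)&=\int_L\frac{u^i}{f_1(u)}\frac{du}{2\pi\I},&
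\cB_l(\tau_1,y_1)&=\oint_{\Gamma_0}u^le_1(u)\frac{du}{2\pi\I},\\
\cA^*_j(\tau_2,y_2)&=\int_L\frac{v^j}{e_2(v)}\frac{dv}{2\pi\I},&
\cB^*_l(\tau_2,y_2)&=\oint_{\Gamma_0}v^lf_2(v)\frac{dv}{2\pi\I}.
\end{align*}
For $l\ge K$ the functions $\cB_l,\cB^*_l$ vanish in the window. In terms of the monic
Hermite polynomials, for $l<K$,
\begin{align*}
\cA_i(-K,y)&=(\He_{K+i}\varphi)(\beta-y),&
\cB_l(\rho+K,y)&=\frac{\He_{K-l-1}(\beta+y)}{(K-l-1)!},\\
\cA^*_j(\rho+K,y)&=(\He_{K+j}\varphi)(\beta+y),&
\cB^*_l(-K,y)&=\frac{\He_{K-l-1}(\beta-y)}{(K-l-1)!}.
\end{align*}
The two functions on the left produce the factors $\Psi_k$ of \eqref{dens}. Their
propagations are iterated integrals from $-R$ and to $R$. As $R\to\infty$ these
converge to $\cA_i$ and $\cA_j^*$, with a polynomial bound independent of $R$. The
$l$-th entrance atom propagates to $\BH^{\tau-\rho-l}(y+R)$. Expanding
$e^{-u^2/2+(\beta-R)u}$ in powers of $u$ shows that the $\cB_l$ are obtained from these
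functions by a unitriangular change of basis. In the same way the exit atoms give the
$\cB_l^*$.

Let $\mu_j=\int_Lw^jd\mu$. As $R\to\infty$ the pairings converge to
\[
\langle\cA_i,\cA_j^*\rangle=\mu_{i+j},\quad
\langle\cB_l,\cA^*_j\rangle=\delta_{j,-l-1},\quad
\langle\cA_i,\cB^*_l\rangle=\delta_{i,-l-1},\quad
\langle\cB_l,\cB^*_{l'}\rangle=0 .
\]
The first follows from $\int\cA_i(\tau,y)e^{-vy}dy=v^{i-\tau}e^{v^2/2-\beta v}$ for
$v\in L$. The next two are Hermite orthogonality on the last and the first line. The
fourth holds because all exits precede all entrances. The limiting matrix has
determinant $\pm\Theta$. This determinant is a nonzero multiple of the total mass of
\eqref{dens}, so $\Theta\ne0$ and we may let $R\to\infty$ in the kernel.

Put $\hat\cA_i=\cA_i-\sum_l\mu_{i-l-1}\cB_l$ for all $i$, and
$\hat\cA^*_j=\cA_j^*-\sum_l\mu_{j-l-1}\cB^*_l$ for $j\ge0$. In the bases
$\{\hat\cA_i,\cB_l\}$ and $\{\hat\cA_j^*\ (j\ge0),\ \cA_j^*\ (j<0),\ \cB_l^*\}$, the
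only nonzero pairings are
\[
\langle\hat\cA_i,\hat\cA_j^*\rangle=\mu_{i+j}\quad(i,j\ge0),\qquad
\langle\cB_l,\cA^*_{-l-1}\rangle=\langle\hat\cA_{-l-1},\cB^*_l\rangle=1 .
\]
With $\mathsf M=(\mu_{i+j})_{i,j=0}^{r-1}$, the kernel is therefore
\[
-\BH^{\tau_1-\tau_2}(y_1-y_2)+\sum_{l\ge0}\bigl(\cB_l\cA^*_{-l-1}+\hat\cA_{-l-1}\cB^*_l\bigr)
+\sum_{i,j=0}^{r-1}\hat\cA_i(\mathsf M^{-1})_{ij}\hat\cA^*_j .
\]
Insert the contour integrals and sum the geometric series. Writing
$\mathsf K(u,v)=\sum u^i(\mathsf M^{-1})_{ij}v^j$, we obtain \eqref{dtac} provided that
\begin{align*}
\mathsf K(u,v)&=\Theta^+_{r-1}(u,v)/\Theta,\\
1-(v-u)\int\frac{\mathsf K(w,v)}{w-u}\,d\mu(w)&=\Theta_r(u,v)/\Theta,\\
\int\frac{d\mu(w)}{(w-u)(w-v)}
-\iint\frac{\mathsf K(w,w')\,d\mu(w)\,d\mu(w')}{(w-u)(w'-v)}&=\Theta^-_{r+1}(u,v)/\Theta .
\end{align*}
To check these, note that in $D_j$ the monomials may be replaced, on either side, by
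the monic basis $\mathcal P_u=(1,\,w-u,\,(w-u)w,\dots)$ or by $\mathcal P_v$.

In the bases $\mathcal P_u,\mathcal P_v$, the number $\mathsf K(u,v)$ is the first
diagonal entry of the inverse moment matrix. Cramer's rule gives the first identity.

Multiplying $\mathcal P_u$ by $(w-v)/(w-u)$ gives $\mathcal P_v$ with $1$ replaced by
$1-(v-u)/(w-u)$. Inside $D_r$ we may replace $1/(w-u)$ by its projection on the
polynomials of degree less than $r$. The first coordinate of a polynomial in the basis
$\mathcal P_v$ is its value at $v$. This gives the second identity.

Dividing $\mathcal P_u$ by $w-u$ and $\mathcal P_v$ by $w-v$ shows that
$\Theta^-_{r+1}$ is the determinant of $\mathsf M$ bordered by the pairings of
$1/(w-u)$ and $1/(w-v)$. The third identity is the Schur complement formula.
\end{proof}

\section{Interlacing and weights of the $\BL$-particles}\label{s:inter}

In this section we prove Proposition \ref{p:inter}. The local map from dominos to
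vertices is the classical one \cite{EKLP,FS}; for its use with an interaction see
\cite{GMT}.

To the vertex in row $s$ and column $x$ attach the block centred at $(2s-1,2x-1)$. The
lower and upper edges of the vertex are the black squares $(2s-2,2x-1)$ and
$(2s,2x-1)$. Its left and right edges are the white squares $(2s-1,2x-2)$ and
$(2s-1,2x)$. We use $1\le x\le n$, and also $x=0$ if $s\ge M$. Every domino lies in
exactly one of these blocks.

Call the lower or right square of a block occupied if it is covered by a domino inside
the block, and call the upper or left square occupied if it is not. The two blocks
containing a square agree on its state, and a black square of the rectangle is occupied
exactly when it carries an $\BL$-particle. A square outside the rectangle is not
covered, and a square of the rectangle lying in only one block is covered inside it.
This gives the stated boundary conditions, with column $0$ empty in the rows $s<M$.
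The contents of a block correspond to vertices as follows:
\[
\begin{array}{l|l|l}
\text{dominos inside the block}&\text{vertex}&\text{total weight in \eqref{prob}}\\ \hline
\text{none}&\text{left--upper corner}&1\\
\text{one horizontal}&\text{empty or full}&1\\
\text{one vertical}&\text{horizontal or vertical}&a\\
\text{two (in either of two ways)}&\text{lower--right corner}&\cw^2 .
\end{array}
\]
Conversely, every vertex configuration comes from tilings in this way. The difference
between the numbers of the two corners in a row is fixed by its end edges, so both
corners may be given weight $\cw$.

Consider a row between $X$ and $X'$, and let $J$ be the number of its vertices whose
right edge is occupied. Then
\[
\#X=\#\text{full}+\#\text{vertical}+\#\text{lower--right},\qquad
J=\#\text{full}+\#\text{horizontal}+\#\text{lower--right}.
\]
So the weight of the row, according to the table, is
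\begin{equation}\label{row}
a^{J-\#X}\,\cw^{2\#X}\,w(X,X').
\end{equation}
The number $J$ differs from $\sum X'-\sum X$ by a constant. Hence the prefactors
telescope to a constant, and the law is proportional to $\prod_s w$. Full and vertical
vertices occur exactly at the points of $X\cap X'$, so $w=1$ for a row with
$X\cap X'=\emptyset$.

Finally, the occupied edges form paths that move up and to the right. Add $-\infty$ to
$X$ if the left end is occupied, and add $+\infty$ to $X'$ if the right end is. The row
exists exactly when the completed vectors have equal length and satisfy
$X\preceq X'$. It follows that $\#X^s=n-\min(s,m)+\max(0,s-M+1)=n_\tau$. In the $\rho$
rows of the strip both ends are occupied if $\iota=1$, which gives
$X^s\preceq X^{s-1}$. Neither is occupied if $\iota=-1$, which gives
$X^{s-1}\preceq X^s$. In the other rows we get the usual interlacing of vectors whose
lengths differ by one. In all cases $x^\tau\preceq x^{\tau+1}$. The last two paragraphs
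apply equally to the shifted model and to the domain wall square.\qed

\section{Scaling limit of the $\BL$-process}\label{s:limit}

We prove Theorems \ref{t:local} and \ref{t:main}, assuming Propositions \ref{p:first}
and \ref{p:sum}.

\begin{proof}[Proof of the bound \eqref{bound}]
Proposition \ref{p:first} controls only small frequencies. As in Esseen's concentration
inequality \cite{Es}, we therefore use a positive test function whose Fourier transform
has small support. The point is to keep $\cS f$ positive, although the coefficients of
$\cS$ may have both signs and $x+\nu$ may leave $W_k$.

For $x\in W_k$ there are $\bar V(x)$ triangular arrays with top line $x$ and
$x_i^{j+1}\le x^j_i<x^{j+1}_{i+1}$; this is the Weyl dimension formula for
Gelfand--Tsetlin patterns. Each has weight at least $c$. Also all gaps of $x$ are at
least $1$. Hence, for the finitely many $\nu$ occurring in $\cS$,
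\begin{equation}\label{ZV}
Z(x)\ge c\bar V(x),\qquad|\bar V(x+\nu)|\le C\bar V(x)\qquad(x\in W_k).
\end{equation}

Let $\psi$ be the convolution of $(1+x^2)^{-k}$ with a nonzero, nonnegative Schwartz
function whose Fourier transform is supported in $[-1,1]$. Then $\psi>0$ and
$|\psi'|\le k\psi$. For $0\le p<k$ the function $x^p\psi(x)$ is integrable, and its
Fourier transform is supported in $[-1,1]$.

Fix $y\in W_k$. Let $s_i=\pm1$ be the sign of $y_i-\fm N$, and for
$0<\varepsilon\le\delta$ put
\[
G(x)=\sum_{\pi\in \mathfrak S_k}\ \prod_{j=1}^k\psi\bigl(\varepsilon(x_j-y_{\pi(j)})\bigr)\,
e^{s_{\pi(j)}(x_j-y_{\pi(j)})/\sqrt N}.
\]
This function is positive and symmetric, and
$|G(x+\nu)-G(x)|\le C(\varepsilon+N^{-1/2})G(x)$, with $C$ independent of $y$. Take
$f=\bar VG$, which is antisymmetric. By $Z=\cS\bar V$ and \eqref{ZV}, for $x\in W_k$,
\[
\cS f(x)=Z(x)G(x)+\sum_\nu S_\nu\bar V(x+\nu)\bigl(G(x+\nu)-G(x)\bigr)\ge\tfrac12Z(x)G(x),
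\]
once $\varepsilon$ is fixed small enough and $N$ is large. So all terms on the left of
\eqref{sum} are nonnegative. Keeping only the term $x=y$ gives
\begin{equation}\label{major}
c\,\bar V(y)\,\Phi_{N,k}(y)\le\sum_{x\in\BZ^k}\bar V(x)G(x)\prod_jd_j(x_j).
\end{equation}

In the term of $G$ indexed by $\pi$, expand $\bar V(x)$ in powers of the
$x_j-y_{\pi(j)}$. The exponents are less than $k$. The coefficients are at most
$C\bar V(y)$ in absolute value, because the gaps of $y$ are at least $1$. The sum over
$x$ then factors into sums
\[
\Sigma_j=\sum_{x\in\BZ}d_j(x)\,(x-y_i)^p\,\psi(\varepsilon(x-y_i))\,e^{s_i(x-y_i)/\sqrt N},
\qquad i=\pi(j).
\]
By Fourier inversion, the definition of $d_j$ and Proposition \ref{p:first}(ii),
\begin{align*}
|\Sigma_j|&\le Ce^{-s_iy_i/\sqrt N}\int_{-\varepsilon}^\varepsilon
\Bigl|\sum_xd_j(x)e^{(s_i/\sqrt N+\I\theta)x}\Bigr|\,d\theta\\
&\le Ce^{-|y_i-\fm N|/\sqrt N}\int_\BR(N^{-1/2}+|\theta|)^{j-1}e^{-cN\theta^2}d\theta
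\le CN^{-j/2}e^{-|y_i-\fm N|/\sqrt N}.
\end{align*}
Multiply over $j$ and cancel $\bar V(y)$ in \eqref{major}. This gives \eqref{bound}.
\end{proof}

\begin{proof}[Proof of the limit \eqref{llt}]
We first prove weak convergence. Let $G$ be smooth with compact support in the open
chamber $\mathcal C=\{u_1<\dots<u_k\}$. Extend it antisymmetrically to $\BR^k$, and take
$f(x)=G(u(x))$ in \eqref{sum}. We have $\cS f=f+O(1/\ell)$ uniformly. By \eqref{bound},
the left side of \eqref{sum} multiplied by $\ell^{k(k-1)/2}$ is
\[
\ell^{-k}\sum_{x\in W_k}\tilde\Phi_{N,k}(x)G(u(x))+O(1/\ell).
\]
The right side of \eqref{sum} is the expectation of $\prod_j(E_j-1)^{j-1}f$ at
$(Y_1,\dots,Y_k)$, where the $Y_j$ are independent and $Y_j-(k-j)$ is distributed as
$\lambda^1$ in the square of size $N-k+j$. By Proposition \ref{p:first}(i) the $u(Y_j)$
are asymptotically standard Gaussian. So the right side multiplied by
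$\ell^{k(k-1)/2}$ tends to
\[
\int_{\BR^k}\Bigl(\prod_j\partial_j^{j-1}G\Bigr)\prod_j\varphi(u_j)\,du
=\int_{\BR^k}G\prod_j(\He_{j-1}\varphi)(u_j)\,du=\int_{\mathcal C}G\,\Psi_k\,du .
\]
By \eqref{bound} no mass escapes to infinity or to the walls of $\mathcal C$. Hence, for
every $k$, the measures $\ell^{-k}\sum_x\tilde\Phi_{N,k}(x)\delta_{u(x)}$ converge weakly
to $\Id_{\mathcal C}\Psi_k\,du$. The limit has a density, so the convergence is uniform
over all products of intervals.

Now \eqref{harm} reads
\[
\tilde\Phi_{N,k}(x)=\ell^{-(k+1)}\sum_{x'}w(x,x')\,\tilde\Phi_{N,k+1}(x').
\]
By \eqref{bound} for $k+1$, the terms in which $x'$ shares an entry with $x$ contribute
$O(1/\ell)$, uniformly in $x$. In the other terms $w$ is the indicator of the product of
intervals $x_1'<x_1<x_2'<\dots<x_k<x'_{k+1}$. Therefore, uniformly in $x$,
\[
\tilde\Phi_{N,k}(x)=\int_{u(x)\preceq u'}\Psi_{k+1}(u')\,du'+o(1)=\Psi_k(u(x))+o(1).
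\]
For the last step write $\Psi_{k+1}(u')=\det[(\He_{j-1}\varphi)(u'_i)]$, integrate each
row over its interval, and add to each row all the preceding ones. Then use
$(\He_{j-1}\varphi)'=-\He_j\varphi$. The last row becomes $(1,0,\dots,0)$, and expansion
along it gives $\Psi_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\mathcal W_n(\mathbf x)$ be the right side of \eqref{glue} with $\tilde\Phi$ in place
of $\Phi$. Suppose that $y(\mathbf x)\to y$, where all $d$ coordinates of $y$ are
distinct. By \eqref{beta}, the rescaled arguments of the two factors $\tilde\Phi$ tend to
$-(y^A+\beta)$, listed in increasing order, and to $y^B-\beta$. For large $n$ the product
of the $w$ is the indicator of interlacing. The line $x^B$ has $\tau=-K$ if $\iota=1$,
and $\tau=\rho+K$ if $\iota=-1$. So by \eqref{llt}, $\mathcal W_n(\mathbf x)$ tends to a
fixed positive multiple of $\fp_{\iota\beta}(y)$.

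Interlacing places every particle of the window between the smallest and the largest
particle of the two extreme lines. The factors $w$ are bounded. Hence \eqref{bound} gives
$\mathcal W_n(\mathbf x)\le Ce^{-c|y(\mathbf x)|}$. Regard $\mathcal W_n$ as a step
function on cubes of side $1/\ell$. Dominated convergence shows that
$\ell^{-d}\sum\mathcal W_n$ tends to the integral of the limit. Consequently
\begin{equation}\label{final}
\ell^d\,\BP(\mathbf x)\le Ce^{-c|y(\mathbf x)|},\qquad
\ell^d\,\BP(\mathbf x)\to\fp_{\iota\beta}(y)
\end{equation}
whenever $y(\mathbf x)\to y$ and $y$ has distinct coordinates. The same two statements
hold for $\fp_{\iota\beta}(y(\mathbf x))$ in place of $\ell^d\BP(\mathbf x)$. Dominated
convergence now gives (i).

For (ii), sum over the finitely many choices of the labels of the $p$ given particles,
and over the positions of the other $d-p$ particles. By \eqref{final} the result
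converges to the corresponding sum of integrals of $\fp_{\iota\beta}$. This sum is a
version of the $p$-point correlation function, and it is continuous where the $y_j$ are
distinct. The determinant in (ii) is continuous there too, and the two agree almost
everywhere by Proposition \ref{p:kernel}.
\end{proof}

\section{Proof of the estimates for the first row}\label{s:first}

In this section we prove Proposition \ref{p:first}. All estimates are uniform for $t$ in
a compact subset of $(-\gamma,\gamma)$, and $N$ is large. We write $H_N$ as an average
over the log-gas of \cite{ZJ}; this representation is due to \cite{GL}. We then compare
the log-gas with an exactly solvable one. A comparison with an explicit reference weight
is also used, for $\cw\ge\max(1,a)$, in \cite{LZ}. Here we need only that the relative
density has $L^2$ norm $e^{o(N)}$, and this holds for all $\Delta<1$.

\subsection*{The log-gas}

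Let $x=(x_1,\dots,x_N)$ have law proportional to $V(x)^2\prod_ie^{tx_i}d\varpi(x_i)$.
Let $U$ be independent of $x$ and uniform on the simplex $\{U_i\ge0,\ \sum U_i=1\}$, and
put $T=\sum U_ix_i$. By the Hermite--Genocchi formula for divided differences,
\begin{equation}\label{J}
J_x(u):=\BE[e^{uT}\mid x]=\frac{(N-1)!}{2\pi\I}\oint\frac{e^w\,dw}{\prod_j(w-ux_j)},
\end{equation}
where the contour surrounds all poles. Andr\'eief's identity gives
\[
\mathcal T(t_1,\dots,t_N):=\frac{\det[\phi^{(j-1)}(t_i)]}{V(t_1,\dots,t_N)}
=\frac1{N!}\int\frac{\det[e^{t_ix_j}]}{V(t_1,\dots,t_N)V(x)}\,V(x)^2\prod_jd\varpi(x_j).
\]
At $(t+u,t,\dots,t)$ the fraction under the integral is a constant times
$e^{t\sum x_j}J_x(u)$. Hence
\begin{equation}\label{ratios}
\frac{\mathcal T(t+u,t,\dots,t)}{\mathcal T(t,\dots,t)}=\BE J_x(u),\qquad
\frac{\mathcal T(t+u,\dots,t+u)}{\mathcal T(t,\dots,t)}=\BE e^{u\sum x_j}.
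\end{equation}
In the normalisation of \eqref{IK} the first row has weight $a_1^{\lambda^1-1}$.
Therefore, for small complex $u$,
\begin{equation}\label{HJ}
H_N(e^\zeta)=\frac{A(t+u)}{A(t)}\Bigl(\frac{B(t+u)}{B(t)}\Bigr)^N
\Bigl(\frac u{\sn(u)}\Bigr)^{N-1}\BE J_x(u),\qquad
\zeta=\log\frac{B(t+u)A(t)}{A(t+u)B(t)} .
\end{equation}

\subsection*{The reference gas}

Let $\varpi_0$ have density $1/(2\cosh\gamma x)$ with respect to $dx$ if $\Delta\ge-1$,
and with respect to $2\sum_{j\in2\BZ}\delta_j$ if $\Delta<-1$. Write $\BP_0,\BE_0$ for
the log-gas with $\varpi_0$ in place of $\varpi$. By \eqref{laplace},
$d\varpi=R\,d\varpi_0$ with
\[
R(x)=1+\frac{\sinh((\pi/2-2\gamma)x)}{\sinh(\pi x/2)}\quad(|\Delta|<1),\qquad
R(x)=1+e^{-2\gamma|x|}\quad(\Delta\le-1).
\]
In the first case $|\pi/2-2\gamma|<\pi/2$. So in all cases, for some $c_0>0$,
\begin{equation}\label{R}
|\log R(x)|\le Ce^{-c_0|x|}.
\end{equation}

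Put $\chi=1$ if $\Delta\ge-1$, and $\chi(z)=\theta_4(\omega z)$ if $\Delta<-1$. On $\BR$
this function is smooth, periodic and positive. The Laplace transform of $\varpi_0$ is a
constant multiple of $\chi(\gamma+t)/\vartheta(\gamma+t)$. Indeed, for $\Delta\ge-1$ it
is $\omega/\cos\omega t$. For $\Delta<-1$ Poisson summation gives
$\sum_{j\in\BZ}\omega/\cos\omega(t+\I\pi j)$. This function has period $\I\pi$, changes
sign under $t\mapsto t+2\gamma$, and has only simple poles, at
$\gamma+2\gamma\BZ+\I\pi\BZ$. These properties determine it up to a factor, and the theta
quotient has them too.

The determinant formulas of Cauchy and of Frobenius \cite{Fr} read
\[
\det\Bigl[\frac{\chi(p_i-q_j)}{\vartheta(p_i-q_j)}\Bigr]_{i,j=1}^N
=\chi(0)^{N-1}\chi\Bigl(\sum_i(p_i-q_i)\Bigr)
\frac{\prod_{i<j}\vartheta(p_i-p_j)\vartheta(q_j-q_i)}{\prod_{i,j}\vartheta(p_i-q_j)} .
\]
Take $p_i=\gamma+t_i$ and let all $q_j\to0$. Then \eqref{ratios}, applied to $\varpi_0$,
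gives
\begin{align}
\BE_0e^{u\sum x_j}&=\frac{\chi(N(\gamma+t+u))}{\chi(N(\gamma+t))}
\Bigl(\frac{\vartheta(\gamma+t)}{\vartheta(\gamma+t+u)}\Bigr)^{N^2},\label{ref1}\\
\BE_0e^{uT}&=\frac{\chi(N(\gamma+t)+u)}{\chi(N(\gamma+t))}
\Bigl(\frac{\vartheta(\gamma+t)}{\vartheta(\gamma+t+u)}\Bigr)^{N}
\Bigl(\frac{\vartheta(u)}{\vartheta'(0)u}\Bigr)^{N-1}.\label{ref2}
\end{align}
In this section $\mu$ and $v$ are the real numbers defined by
\begin{equation}\label{muv}
\log\frac{\vartheta(\gamma+t)\,\vartheta(u)}{\vartheta(\gamma+t+u)\,\vartheta'(0)u}
=\mu u+\tfrac12vu^2+O(u^3).
\end{equation}
Write $\|x\|=\max|x_j|$, $\bar x=N^{-1}\sum x_j$ and $v_x=N^{-3}\sum(x_j-\bar x)^2$.

\begin{lemma}\label{l:gas}
The log-gas with weight $\varpi$ has the following properties.

{\rm(a)} $\BE e^{c\|x\|}\le e^{CN}$.

{\rm(b)} For each $\varepsilon>0$, $\BP(|v_x-v|>\varepsilon)$ is exponentially small in
$N$.

{\rm(c)} There are $\kappa_N=o(N)$ such that
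$\BE e^{s(\bar x-N\mu)}\le e^{C|s|\sqrt{\kappa_N}}$ for real $|s|\le1$.
\end{lemma}

\begin{proof}
We start with $\BP_0$. Given $x$, the weight $U_j$ of an entry with $|x_j|=\|x\|$ exceeds
$3/4$ with probability $4^{1-N}$, and then $|T|\ge\|x\|/2$. So (a) for $\BP_0$ follows
from \eqref{ref2}. From \eqref{ref1} we get
\begin{equation}\label{mean}
\BE_0e^{s(\bar x-N\mu)}\le Ce^{Cs^2}\qquad(|s|\le cN).
\end{equation}
In particular $\BE_0\bar x=N\mu+O(1)$, $\Var_0\bar x=O(1)$, and $\bar x/N$ is
exponentially concentrated at $\mu$. By \eqref{ref2}, $\Var_0T=Nv+O(1)$. Given $x$, the
variable $T$ has mean $\bar x$ and variance $N^2v_x/(N+1)$. Hence
$\BE_0v_x=v+O(1/N)$, and $\BE_0N^{-3}\sum x_j^2=v+\mu^2+O(1/N)$.

Let $p_i$ be the orthonormal polynomials for $e^{tx}d\varpi_0$. A positive semidefinite
$N\times N$ matrix has determinant at most $\exp(\text{trace}-N)$. So for bounded
$F\ge0$,
\begin{equation}\label{dpp}
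\BE_0\prod_jF(x_j)=\det\Bigl[\int Fp_ip_je^{tx}d\varpi_0\Bigr]_{i,j=0}^{N-1}
\le\exp\BE_0\sum_j(F(x_j)-1).
\end{equation}
Take $F=e^{s\psi}$ with $\psi(x)=\min(x^2/N^2,Q^2)$ and $|s|\le1$. The right side is at
most $\exp(s\,\BE_0\sum\psi(x_j)+C_QNs^2)$. By Chernoff's bound, $N^{-1}\sum\psi(x_j)$ is
exponentially concentrated at its mean. By (a), for a large fixed $Q$ this variable
equals $N^{-3}\sum x_j^2$ outside an exponentially unlikely event, and their means differ
by $o(1)$. Since $v_x=N^{-3}\sum x_j^2-(\bar x/N)^2$, this proves (b) for $\BP_0$.

Next let $\kappa_N=1+\sup_t\BE_0\sum_je^{-c_0|x_j|}$, the supremum being over our compact
set. We claim that $\kappa_N=o(N)$. For $\Delta<-1$ the $x_j$ are distinct even integers,
so $\kappa_N=O(1)$. Let $\Delta\ge-1$. In the gas with $j$ points, the mean of $\sum x_i$
is the sum of the first $j$ diagonal entries of the Jacobi matrix of the $p_i$, and its
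variance is the square of the $j$-th off-diagonal entry. By \eqref{ref1} these entries
are $(2j-1)\mu$ and $j\omega/\cos\omega t$, $j\ge1$. The expectation $\BE_0\sum x_i^l$ is
the sum of the first $N$ diagonal entries of the $l$-th power of the Jacobi matrix. Thus,
along any sequence $t_N\to t$, the moments of $\BE_0N^{-1}\sum\delta_{x_i/N}$ converge to
those of
\[
2Y\Bigl(\mu+\frac{\omega\cos\pi Y'}{\cos\omega t}\Bigr),
\]
with $Y,Y'$ independent and uniform on $[0,1]$. This law has compact support and no atom
at $0$, which proves the claim.

We have $d\BP/d\BP_0=\prod R(x_j)/\BE_0\prod R(x_j)$. By \eqref{R} and Jensen's
inequality the denominator is at least $e^{-C\kappa_N}$. By \eqref{R} and \eqref{dpp},
$\BE_0\prod R(x_j)^2\le e^{C\kappa_N}$. The Cauchy--Schwarz inequality gives, for any
function $F\ge0$ of $x$,
\[
\BE F\le e^{C\kappa_N}(\BE_0F^2)^{1/2}.
\]
This transfers (a) and (b) to $\BP$. With \eqref{mean} it also gives
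$\BE e^{\pm\sqrt{\kappa_N}(\bar x-N\mu)}\le e^{C\kappa_N}$. Now (c) follows from Jensen's
inequality, since $|s|\le1\le\sqrt{\kappa_N}$.
\end{proof}

\begin{lemma}\label{l:J}
Fix $Q$. If $\|x\|\le QN$ and $u$ is complex with $|u|\le1/(4Q)$, then
\[
|e^{-u\bar x}J_x(u)|\le C\exp\bigl(\tfrac12Nv_x\Re u^2+CN|u|^3\bigr).
\]
If moreover $u=O(N^{-1/2})$, then $e^{-u\bar x}J_x(u)=e^{Nv_xu^2/2}+O(N^{-1/2})$.
\end{lemma}

\begin{proof}
Let $y_j=(x_j-\bar x)/N$, so that $|uy_j|\le1/2$, $\sum y_j=0$ and $\sum y_j^2=Nv_x$.
Apply \eqref{J} to $x-\bar x$, on the circle $w=Ne^{\I\theta}$:
\[
e^{-u\bar x}J_x(u)=\frac{N!\,e^N}{2\pi N^N}\int_{-\pi}^\pi
e^{N(e^{\I\theta}-1)-\I(N-1)\theta}\prod_j(1-uy_je^{-\I\theta})^{-1}d\theta .
\]
The prefactor is $O(\sqrt N)$, and the exponential has modulus at most
$e^{-2N\theta^2/\pi^2}$. The product equals
\[
\exp\bigl(\tfrac12Nv_xu^2+O(N|u|^2|\theta|+N|u|^3)\bigr).
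\]
Since $CN|u|^2|\theta|\le N\theta^2/\pi^2+C'N|u|^4$, the bound follows. If
$u=O(N^{-1/2})$, the product is $e^{Nv_xu^2/2}+O(|\theta|+N^{-1/2})$. Without the product
the right side equals $J_x(0)=1$. This gives the second statement.
\end{proof}

\subsection*{Conclusion}

Fix $\varepsilon>0$, and let $\Omega=\{\|x\|\le QN,\ |v_x-v|\le\varepsilon\}$ with $Q$
large. By Lemma \ref{l:gas}, $\BP(\Omega^c)\le e^{-c_\varepsilon N}$. We have
$|J_x(u)|\le e^{|u|\|x\|}$. The Cauchy--Schwarz and Jensen inequalities, with Lemma
\ref{l:gas}(a), give
\[
\BE\bigl[\Id_{\Omega^c}|e^{-N\mu u}J_x(u)|\bigr]\le e^{-c_\varepsilon N/2+CN|u|}
\le e^{-c_\varepsilon N/4}
\]
for $|u|\le\delta_\varepsilon$. On $\Omega$ we use Lemma \ref{l:J} and then Lemma
\ref{l:gas}(c), noting that $C|u|\sqrt{\kappa_N}\le1+\varepsilon N|u|^2$ for large $N$.
After decreasing $\delta_\varepsilon$ we obtain
\begin{equation}\label{Jbound}
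|\BE J_x(u)|\le C\exp\Bigl(N\Re\bigl(\mu u+\tfrac12vu^2\bigr)+2\varepsilon N|u|^2\Bigr),
\qquad|u|\le\delta_\varepsilon .
\end{equation}
Now let $u=O(N^{-1/2})$ be real, and put $Y=e^{u(\bar x-N\mu)}$. By Lemma
\ref{l:gas}(c), $\BE Y^2$ and $\BE Y^{-1}$ are at most $1+o(1)$. As
$\BE Y\ge1/\BE Y^{-1}$, we get $\BE(Y-1)^2\to0$. Since $\varepsilon$ is arbitrary, the
second part of Lemma \ref{l:J} gives
\begin{equation}\label{Jlim}
\BE J_x(u)=(1+o(1))\exp N\bigl(\mu u+\tfrac12vu^2\bigr).
\end{equation}

We insert these estimates in \eqref{HJ}. Since $\vartheta(\gamma+z)=\vartheta(\gamma-z)$,
we have
\[
\zeta=g(\gamma-t-u)-g(\gamma+t+u)+\text{const}
=\phi(t)u+\tfrac12\bigl(g''(\gamma-t)-g''(\gamma+t)\bigr)u^2+O(u^3).
\]
In particular $u\mapsto\zeta$ is invertible near $0$. By \eqref{muv} and \eqref{const},
\begin{align*}
\log\frac{B(t+u)\,u}{B(t)\,\sn(u)}+\mu u+\tfrac12vu^2
&=g(u)-g(0)-g(\gamma+t+u)+g(\gamma+t)+O(u^3)\\
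&=\fm\zeta+\tfrac12\sigma^2\zeta^2+O(\zeta^3).
\end{align*}
Thus \eqref{Jlim} gives part (i) of the proposition. From \eqref{Jbound} we get, for
every $\varepsilon>0$, all large $N$ and all $\zeta$ in a disc depending on
$\varepsilon$,
\[
\bigl|\BE e^{\zeta(\lambda^1-\fm N)}\bigr|
\le C\exp\bigl(\tfrac12N\sigma^2\Re\zeta^2+\varepsilon N|\zeta|^2\bigr).
\]
This implies (ii) as soon as $\sigma^2>0$.

The sign of $\sigma^2$ was not used in the proof of (i). Part (i) shows that
$(\lambda^1-\fm N)/\sqrt N$ is tight, and $1\le\lambda^1\le N$, so $0\le\fm\le1$. By
\eqref{const} it now suffices to show that $-g''(z)>-g''(0)$ for $0<z<2\gamma$. For
$|\Delta|<1$,
\[
-g''(z)=\frac{\omega^2}{\sin^2\omega z}-\frac1{\sin^2z}
=\sum_{j\ge0}b_j(\omega^{2j+2}-1)z^{2j},
\]
where $\omega>1$ and the $b_j>0$ are the Taylor coefficients of $\sin^{-2}z-z^{-2}$. For
$\Delta\le-1$,
\[
-g''(z)=\text{const}+\sum_{j\ne0}\sn(z+2j\gamma)^{-2}.
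\]
This is the partial fraction expansion of $\sin^{-2}$ if $\Delta=-1$. If $\Delta<-1$ it
holds because $-(\log\vartheta)''(z)-\sum_{j\in\BZ}\sinh^{-2}(z+2j\gamma)$ is elliptic
and has no poles. The sum over $j\neq0$ is even and strictly convex on
$(-2\gamma,2\gamma)$. So the inequality holds in all cases, and Proposition
\ref{p:first} is proved.\qed

\section{Proof of the summation formula}\label{s:sum}

In this section we prove Proposition \ref{p:sum}. The two lemmas below are known. The
first is the coordinate Bethe ansatz \cite{Li}, used for this purpose in \cite{CP11}.
The second is from \cite{CP08}; see also \cite{GL}. We include short proofs in our
normalisation.

Give the rows the weights of \eqref{IK}. For $x\in W_k$ let $F_x(a_1,\dots,a_k)$ be the
total weight of the first $k$ rows subject to $\lambda^k=x$. Write $|x|=\sum x_i$ and
$S(p,q)=1+pq-2\Delta p$.

\begin{lemma}\label{l:bethe}
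We have
\[
F_x(a_1,\dots,a_k)=\sum_{\pi\in\mathfrak S_k}\ \prod_{i<j}
\frac{S(a_{\pi(i)},a_{\pi(j)})}{a_{\pi(j)}-a_{\pi(i)}}\ \prod_ia_{\pi(i)}^{x_i-1}.
\]
\end{lemma}

\begin{proof}
For $k=1$ both sides are $a_1^{x_1-1}$. For the induction step put $b=a_k$. In row $k$,
between $y\in W_{k-1}$ and $x$, the number $J$ in \eqref{row} is $|x|-|y|-1$. So this row
has weight $b^{|x|-|y|-k}\prod_i\omega_i(y_i)$, where $x_i\le y_i\le x_{i+1}$ and
$\omega_i$ equals $1$ at $x_i$, equals $b^2$ at $x_{i+1}$, and equals $S(b,b)$ in between.
Summing a geometric series,
\[
\sum_{y=x_i}^{x_{i+1}}\omega_i(y)(p/b)^{y-1}
=\mathsf L(p)(p/b)^{x_i-1}+\mathsf R(p)(p/b)^{x_{i+1}-1},
\]
with $\mathsf L(p)=bS(p,b)/(b-p)$ and $\mathsf R(p)=bS(b,p)/(p-b)$.

Insert the formula for $F_y$ and sum over the $y_i$ independently. This gives a sum over
words of length $k-1$ in $\mathsf L$ and $\mathsf R$. We must exclude the events
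$y_{i-1}=y_i=x_i$, and two of these with consecutive $i$ are incompatible. By
inclusion--exclusion, each consecutive pair $\mathsf R(p)\mathsf L(q)$ in a word is
replaced by
\[
\mathsf R(p)\mathsf L(q)-b^2=\frac{b^2S(b,b)\,S(q,p)}{(p-b)(b-q)} .
\]
Such a pair is multiplied by $(pq/b^2)^{x_i-1}S(p,q)/(q-p)$ and by factors symmetric in
$p,q$. The product is antisymmetric in $p,q$, so it cancels in the sum over permutations.
Only the words $\mathsf L^{l-1}\mathsf R^{k-l}$, $1\le l\le k$, remain. The $l$-th of
them gives exactly the terms with $\pi(l)=k$.
\end{proof}

Put $a_i=az_i$ for $i\le k$ and $a_i=a$ for $i>k$, so that $t_i=t$ for $i>k$. Let
\[
\mathcal H(z)=\mathcal Z_N(t_1,\dots,t_k,t,\dots,t)/\mathcal Z_N(t,\dots,t).
\]
This is a polynomial in $z_1,\dots,z_k$.

\begin{lemma}\label{l:det}
$V(z)\,\mathcal H(z)=\det\bigl[z_i^{k-j}(z_i-1)^{j-1}H_{N-k+j}(z_i)\bigr]_{i,j=1}^k$.
\end{lemma}

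\begin{proof}
Below, $\propto$ means equality up to a factor independent of $z$. Let
$t_{k+1},\dots,t_N\to t$ in \eqref{IK}. The corresponding rows of the determinant become
$\int x^lx^{j-1}e^{tx}d\varpi$, $0\le l<N-k$. By column operations replace $x^{j-1}$ by
the monic orthogonal polynomial $P_{j-1}$ for $e^{tx}d\varpi$. These rows then vanish in
the last $k$ columns, and so
\[
\mathcal H(z)\propto\frac{\prod_{i\le k}A(t_i)B(t_i)^N\sn(t_i-t)^{k-N}}
{\prod_{i<j\le k}\sn(t_j-t_i)}
\det\Bigl[\int P_{N-k+j-1}(x)e^{t_ix}d\varpi(x)\Bigr]_{i,j=1}^k .
\]
The case $k=1$ of this formula, for the square of size $N-k+j$, expresses the $(i,j)$
entry through $H_{N-k+j}(z_i)$. Substituting it gives
\[
\mathcal H(z)\propto
\frac{\det[B(t_i)^{k-j}\sn(t_i-t)^{j-1}H_{N-k+j}(z_i)]}{\prod_{i<j}\sn(t_j-t_i)} .
\]
The identity $B(t')A(t)-A(t')B(t)=\sn(2\gamma)\sn(t'-t)$ shows that
\[
B(t_i)\propto A(t_i)z_i,\quad\sn(t_i-t)\propto A(t_i)(z_i-1),\quad
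\sn(t_j-t_i)\propto A(t_i)A(t_j)(z_j-z_i).
\]
The factors $A(t_i)$ cancel, which proves the lemma up to a constant. The function in
column $j$ is $(z-1)^{j-1}(1+O(z-1))$. So the determinant divided by $V(z)$ tends to $1$
as all $z_i\to1$, and so does $\mathcal H$.
\end{proof}

To finish, let $D_z(x)=\det[z_i^{x_j-1}]$. Lemma \ref{l:bethe} and \eqref{row} give,
respectively,
\[
F_x(az)=\cw^{k(k-1)}a^{|x|-k(k+1)/2}\,\frac{\cS D_z(x)}{V(z)},\qquad
F_x(a,\dots,a)=\cw^{k(k-1)}a^{|x|-k(k+1)/2}\,Z(x).
\]
As all $z_i\to1$ we have $D_z/V(z)\to\bar V$, and this proves $Z=\cS\bar V$. Splitting
the partition function at line $k$ gives
$\mathcal H(z)=\sum_x\BP(\lambda^k=x)\,F_x(az)/F_x(a,\dots,a)$. Hence, by Lemma
\ref{l:det},
\[
\sum_{x\in W_k}\Phi_{N,k}(x)\,\cS D_z(x)=V(z)\mathcal H(z)
=\sum_{x\in\BZ^k}D_z(x)\prod_{j=1}^kd_j(x_j).
\]
This is \eqref{sum} for $f=D_z$. Taking the coefficient of $\prod_iz_i^{y_i-1}$ gives
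\eqref{sum} for the antisymmetrised indicator of any $y\in W_k$. Both sides of
\eqref{sum} involve only finitely many values of $f$, so it holds for every
antisymmetric $f$.\qed

\end{document}
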